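\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof}: }

\begin{document}

\title{Scrambled Sets in Subshifts Generated by \\
a Recurrent Orbit of a Countable Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Over the integers, a subshift generated by a non-periodic recurrent point has an uncountable scrambled set as soon as it contains a periodic point. We determine how much chaos is forced over an arbitrary countably infinite residually finite group $G$. Let $\Delta$ be the subgroup of elements with finite conjugacy class. A subshift that is generated by a recurrent point with trivial stabilizer, and that contains a fixed point, has a Cantor scrambled set if $\Delta$ has finite index. Otherwise it has a scrambled set with $|\Delta|+1$ points, and we construct a binary example with no larger one. We also obtain infinite scrambled sets over all FC-hypercentral groups, with no condition on stabilizers. Consequently, over a finitely generated linear or solvable group, a periodic point forces an infinite scrambled set exactly when the group is virtually nilpotent, and an uncountable one exactly when it is virtually abelian.
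\end{abstract}

{\em Short Running Title:} Scrambled Sets over Countable Groups

\section{Introduction}

One periodic orbit can force chaotic behaviour on many other orbits, as Li and Yorke showed for maps of an interval \cite{LY}. Fu, Fu, Duan and MacKay \cite[Theorems 5.1 and 5.2]{FFDM} found a symbolic instance of this. If the orbit closure of a non-periodic recurrent sequence contains a periodic point, then it has an infinite scrambled set, which can be taken dense and invariant if the point is fixed. They asked whether ``infinite'' can be replaced by ``uncountable''. Huang and Ye \cite[Theorem 4.1]{HY} proved that it can, for every infinite transitive compact system with a periodic point. Stronger forms of the conclusion are given in \cite{AGHSY,FHLO}.

Chaotic pairs have since been studied for group actions \cite{KL,WZ}. The closest result to ours is that of Dai and Tang \cite{DT}, who extended the Huang--Ye theorem to actions of discrete abelian groups with a fixed point. The proofs use commutativity to show that a point and its translates approach the fixed point at the same times. We know of no earlier work that decides what happens without commutativity.

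In this article we settle the question for residually finite groups $G$. Let $\Delta$ be the FC-centre of $G$. The largest size of scrambled set that is guaranteed in a subshift generated by an aperiodic recurrent point and containing a fixed point is exactly
$$
s(G)=\begin{cases}2^{\aleph_0},& [G:\Delta]<\infty,\\ |\Delta|+1,& [G:\Delta]=\infty \end{cases}
$$
(Theorem~\ref{main}). For $G=\Z$ this is the known result. Over the Heisenberg group, the theorem of \cite{FFDM} remains true but its uncountable version is false. Over a non-abelian free group there need not even be a scrambled set of three points.

We first collect the notions that we use (Sections 2 and 3). Then we prove the lower bounds, which hold without residual finiteness and extend the theorem of \cite{FFDM} to all FC-hypercentral groups (Section 4). Next we construct the subshifts showing that the bounds are sharp (Section 5). Finally, we give examples, treat linear and solvable groups, and pose two problems (Section 6).

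\section{Principal concepts}

Throughout, $G$ is a countably infinite group with identity $e$. Let $G$ act by homeomorphisms on a compact metric space $(M,\rho)$.

\begin{enumerate}
\item {\bf Recurrence}:
A point $a$ is {\em periodic} if its orbit $Ga$ is finite, and {\em aperiodic} if its stabilizer is trivial. It is {\em non-periodic recurrent} if it is not isolated in $Ga$. The closure of $Ga$ then has no isolated points. We say {\em aperiodic recurrent} when the last two properties both hold. For $G=\Z$, every non-periodic recurrent point is aperiodic.

\item {\bf Scrambled sets}:
A pair $(x,y)$ is {\em proximal} if $\inf_g\rho(gx,gy)=0$. It is {\em asymptotic} if, for each $\epsilon>0$, only finitely many of the homeomorphisms $g$ of $M$ satisfy $\rho(gx,gy)>\epsilon$. It is {\em chaotic} if it is proximal and not asymptotic. A set is {\em scrambled} if any two distinct points of it form a chaotic pair.

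For faithful actions, and so whenever there is an aperiodic point, this is the definition of \cite{KL,WZ}. We count homeomorphisms rather than group elements so that the kernel of an action plays no role. In \cite{FFDM} the points of a chaotic pair must also be nonwandering and non-periodic. Our infinite scrambled sets can be taken to consist of recurrent points with dense orbit, so they meet this requirement.

\item {\bf Finite conjugacy classes}:
The {\em FC-centre} $\Delta=\Delta(G)$ is the normal subgroup of elements whose centralizer has finite index. Put $\Delta_0=\{e\}$ and $\Delta_{\nu+1}/\Delta_\nu=\Delta(G/\Delta_\nu)$, and take unions at limit ordinals. The group is {\em FC-hypercentral} if $\Delta_\nu=G$ for some $\nu$. This class is closed under taking subgroups and contains all virtually nilpotent groups. The group is {\em residually finite} if its normal subgroups of finite index have trivial intersection.

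\item {\bf Ultrafilters}:
We use the following standard facts \cite{HS}. The space $\beta G$ of ultrafilters on $G$ is a semigroup, where $A\in pq$ means $\{g:g^{-1}A\in q\}\in p$. Let $px$ be the limit of $gx$ along $p$. Then $(pq)x=p(qx)$, and $\{px:p\in\beta G\}$ is the closure of $Gx$.

Every nonempty closed subsemigroup of $\beta G$ contains an idempotent. Along an idempotent, a homomorphism from $G$ to a compact group tends to the identity. In particular, every subgroup of finite index belongs to every idempotent.

There are {\em minimal} idempotents $u$. For these, $ux$ always lies in a minimal subset of $M$. Also, for each $A\in u$, finitely many left translates of the set $\{s:s^{-1}A\in u\}$ cover $G$.
\end{enumerate}

\section{Shift Actions and Subshifts}

Let $X$ be a compact metric space, called the alphabet. The group acts on the compact metrizable space $X^G$ by
$$(gx)(h)=x(hg).$$
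A {\em subshift} is a nonempty closed invariant subset of $X^G$. It is {\em binary} if $X=\{0,1\}$. We write $\Sigma(a)$ for the closure of $Ga$ and call it the subshift generated by $a$. Two configurations that differ in finitely many places are asymptotic.

Every action on a compact metric space $M$ is conjugate to a subshift with alphabet $M$. So the results of the next section apply to all transitive actions on compact metric spaces without isolated points.

\section{Properties of $\Sigma(a)$ When It Has a Periodic Point}

Let $a$ be non-periodic recurrent, with stabilizer $H$. Consider the ultrafilters $p$ with $pa=a$ and $H\notin p$. They form a closed set, which is nonempty because the sets $\{h:0<\rho(ha,a)<\epsilon\}$ are nonempty and nested.

Let $p,p'$ be two of them. Then $pp'a=a$. If $H\in pp'$, then $g^{-1}H\in p'$ for some $g$. This gives $a=p'a=g^{-1}a$, so $H=g^{-1}H\in p'$, a contradiction. Hence the set is a semigroup and contains an idempotent $p$. Every $A\in p$ meets each of the nested sets above. We have proved

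\begin{lemma}\label{idem}
There is an idempotent $p$ such that $pa=a$ and $Aa$ is infinite for every $A\in p$.
\end{lemma}

Fix such a $p$. If $x\ne y$ are points of $\Sigma(a)$ with $px=x$ and $py=y$, then $\{h:\rho(hx,hy)>\rho(x,y)/2\}$ belongs to $p$. So $(x,y)$ is not asymptotic.

The next result shows that the points moving in step with $a$ climb the series $(\Delta_\nu)$ for as long as they are finite in number. It is in the spirit of the proofs that nilpotent and FC-hypercentral groups have no nontrivial minimal proximal actions \cite{Glasner,FTV}.

\begin{proposition}\label{climb}
Assume that $a$ is non-periodic recurrent and that $\Sigma(a)$ contains a fixed point $o$. Let $\tau$ be an ordinal such that $\Delta_\nu a$ is finite for all $\nu<\tau$. Then $\Delta_\tau a\cup\{o\}$ is scrambled. In particular, $\Delta a\cup\{o\}$ is always scrambled.
\end{proposition}

\pf Choose $q\in\beta G$ with $qa=o$. We prove by induction on $\nu\le\tau$ that
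\begin{equation}\label{pq}
py=y \quad\mbox{and}\quad qy=o\qquad\mbox{for all } y\in\Delta_\nu a .
\end{equation}
This is enough, since $po=qo=o$, and since points with the same image under $q$ are proximal. The case $\nu=0$ and the limit steps are immediate.

Assume (\ref{pq}) for some $\nu<\tau$. Put $O=\Delta_\nu a$, take $g\in\Delta_{\nu+1}$, and let $r$ be $p$ or $q$. The conjugates of $g$ lie in finitely many cosets of $\Delta_\nu$. So there is $c_r\in G$ with $hgh^{-1}\in c_r\Delta_\nu$ for $r$-almost all $h$. We may take $c_p=g$, because $\{h:hgh^{-1}\in g\Delta_\nu\}$ is a subgroup of finite index.

For such $h$ we can write $hg=c_rhw_h$ with $w_h\in\Delta_\nu$. Each $w_h$ permutes the finite set $O$, and $r$-almost all $h$ give the same permutation $\pi_r$. Therefore
$$r(gy)=c_r\,r(\pi_ry),\qquad y\in O .$$
For $r=q$ this gives $q(gy)=o$. For $r=p$ it gives $p(gy)=g\pi_py$. So the idempotent $p$ permutes $gO$, and must fix each of its points. Taking $y=a$ proves (\ref{pq}) for $\nu+1$. This completes the proof of Proposition~\ref{climb}.

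\begin{theorem}\label{lower}
Assume that $a$ is non-periodic recurrent and that $\Sigma(a)$ contains a periodic point $o$.
\begin{enumerate}
\item[(i)] If $G$ is FC-hypercentral, or if $a$ is aperiodic and $\Delta$ is infinite, then $Ga$ contains an infinite scrambled set.
\item[(ii)] If $[G:\Delta]<\infty$, then $\Sigma(a)$ contains a Cantor scrambled set. If $G=\Delta$ and $o$ is fixed, then $\Sigma(a)$ has a dense invariant scrambled set which is a countable union of Cantor sets.
\end{enumerate}
\end{theorem}

\pf Let $G_0$ be a normal subgroup of finite index that fixes $Go$ pointwise. In case (ii), choose it inside $\Delta$. Since $G_0\in p$, the point $a$ is non-periodic recurrent for $G_0$. Finitely many translates of $cl(G_0a)$ cover $\Sigma(a)$, so $cl(G_0a)$ contains a point of $Go$. The hypotheses pass to $G_0$, and a scrambled set for $G_0$ is scrambled for $G$. We may thus assume that $o$ is fixed and, in case (ii), that $G=\Delta$.

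(i) Under either hypothesis some $\Delta_\tau a$ is infinite. Apply Proposition~\ref{climb} with the least such $\tau$.

(ii) We use the category argument of \cite{HY}. Let $R$ be the set of proximal pairs $(x,y)$ in $\Sigma(a)^2$ such that, for each $\epsilon>0$, infinitely many of the homeomorphisms $h$ satisfy $\rho(hx,x)<\epsilon$ and $\rho(hy,y)<\epsilon$. Off the diagonal, $R$ consists of chaotic pairs. It is a $G_\delta$ set, and it contains $Ga\times Ga$ by (\ref{pq}) and Lemma~\ref{idem}.

Hence the pairs $(x,y)$ of points with dense orbit such that $(gx,g'y)\in R$ for all $g,g'\in G$ form a dense $G_\delta$ set. Since $\Sigma(a)$ is perfect, Mycielski's theorem \cite{Myc} gives a dense countable union $S$ of Cantor sets, any two distinct points of which form such a pair. For $x\in S$, the orbit $Gx$ is scrambled by Proposition~\ref{climb} applied to $x$. So $GS$ is scrambled. This completes the proof of Theorem~\ref{lower}.

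\section{Subshifts with a Fixed Point and Small Scrambled Sets}

Until Theorem~\ref{main} we assume that $[G:\Delta]=\infty$. We also fix a homomorphism $\iota:G\to K$ with dense image in an infinite compact metrizable group. Write $g\kappa$ for $\iota(g)\kappa$, and $|\kappa|$ for the distance from $\kappa$ to the identity in a bi-invariant metric.

The plan is to take a configuration that records a phase in $K$, and to fade it out gradually on a recurrent family of islands. The islands are placed so that two unrelated points never fade together on a large set. Their phases then keep them apart. We borrow slowly varying functions from Katznelson and Weiss \cite{KW}, the repetition of blocks from rank-one constructions \cite{Dan}, and the coding of a profinite rotation from Toeplitz arrays \cite{CP}.

The islands will be placed by means of the following lemma.

\begin{lemma}\label{generic}
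Let $u$ be a minimal idempotent. Then $u$ contains none of the following sets:
\begin{enumerate}
\item[(a)] a coset of a subgroup of infinite index, or a finite set;
\item[(b)] $\{g:g^{i}dg^{j}=c\}$, where $d\notin\Delta$, $c\in G$, and $i,j\in\{-1,0,1\}$ are not both zero.
\end{enumerate}
\end{lemma}

\pf For $A\in u$, the set $T_A=\{s:s^{-1}A\in u\}$ lies in no subgroup of infinite index, since finitely many of its translates cover $G$.

(a) Suppose $A=Lc\in u$, with $L$ a subgroup. If $s\in T_A$, then $g$ and $sg$ lie in $Lc$ for some $g$, so $s\in L$. Thus $L$ has finite index. A left coset is a right coset of a conjugate subgroup, and a finite set is a finite union of cosets of $\{e\}$.

(b) If $ij=0$, the set has at most one point. If $ij=-1$, it is empty or a coset of the centralizer of $d$, and (a) applies.

If $ij=1$, we may invert the equation if necessary and assume that $A=\{g:gdg=c\}\in u$. Let $s\in T_A$. For $u$-almost all $g$ we have $(sg)d(sg)=gdg$, that is,
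$$g\,(dsd^{-1})\,g^{-1}=s^{-1}.$$
By the case $ij=-1$, the element $dsd^{-1}$ lies in $\Delta$, and so does $s$. Hence $T_A\subseteq\Delta$, a contradiction. This completes the proof of Lemma~\ref{generic}.

\medskip

We now build a function $\varphi:G\to[0,1]$ that measures the amount of fading. Let $\{e\}=F_0\subseteq F_1\subseteq\cdots$ be finite symmetric sets with union $G$. For $n\ge1$, let $\ell_n$ be word length with respect to $F_n$, taken to be infinite outside the subgroup generated by $F_n$. Put
$$b_n(h)=\max\{0,\min\{1,\,2-\ell_n(h)/n\}\}.$$
This function has rational values and finite support $D_n$. It equals $1$ on $F_n$, and
\begin{equation}\label{slow}
|b_n(zh)-b_n(h)|\le 1/n,\qquad z\in F_n,\ h\in G .
\end{equation}

We shall choose inductively elements $g_n,h_n,t_n$, finite sets $E_n$, and functions $\varphi_n$ with support $S_n\subseteq E_n$. For $\alpha\in\{0,1\}^{\bf N}$ write
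$$c_n(\alpha)=g_1^{\alpha_1}\cdots g_n^{\alpha_n},\qquad C_n=\{c_n(\alpha):\alpha\in\{0,1\}^{\bf N}\},\qquad Q_n=C_n^{-1}F_nC_n .$$
The sets $Q_n$ are finite, symmetric and increasing, and they contain $e$.

Start with $E_0=C_0=\{e\}$ and $\varphi_0=0$. At stage $n\ge1$, let $\eta_n$ be the least of $1$ and the nonzero numbers $|\iota(d)|$, $d\in Q_{n-1}$. Choose $g_n$ so that
\begin{enumerate}
\item[(G1)] $E_{n-1}\cap E_{n-1}g_n=\emptyset$;
\item[(G2)] $g_n^idg_n^j\notin E_{n-1}^{-1}E_{n-1}$ for all $d\in Q_{n-1}\setminus\Delta$ and all $i,j\in\{-1,0,1\}$ not both zero;
\item[(G3)] $g_n^{-1}d\notin\Delta$ and $dg_n\notin\Delta$ for all $d\in Q_{n-1}$;
\item[(G4)] $0<|\iota(g_n)|<2^{-n-1}\eta_n$.
\end{enumerate}
Almost all elements along $u$ satisfy these conditions. Indeed, the upper bound in (G4) holds because $u$ is idempotent, and the other conditions exclude finitely many sets from Lemma~\ref{generic}.

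Put $P_n=E_{n-1}\cup E_{n-1}g_n$. Choose $h_n$ so that $N_n=D_nh_n$ satisfies
\begin{enumerate}
\item[(H1)] $N_nd\cap P_n=\emptyset$ for all $d\in Q_n$;
\item[(H2)] $N_nd\cap N_n=\emptyset$ for all $d\in Q_n\setminus\Delta$.
\end{enumerate}
Here (H1) excludes a finite set, and (H2) says that $h_ndh_n^{-1}\notin D_n^{-1}D_n$. So Lemma~\ref{generic} applies again.

The sets $E_{n-1}$, $E_{n-1}g_n$ and $N_n$ are pairwise disjoint. Define
$$\varphi_n(z)=\varphi_n(zg_n)=\varphi_{n-1}(z)\ \ (z\in E_{n-1}),\qquad \varphi_n(zh_n)=b_n(z)\ \ (z\in D_n),$$
and $\varphi_n=0$ elsewhere. Thus $S_n=S_{n-1}\cup S_{n-1}g_n\cup N_n$. Lastly choose $t_n$ with $F_nt_nF_n\cap S_n=\emptyset$, and put
$$E_n=P_n\cup N_n\cup F_nC_n\cup F_nt_nF_n .$$

The sets $E_n$ increase to $G$, and there is one function $\varphi$ equal to $\varphi_n$ on $E_n$ for every $n$. By construction $h_n\varphi\to1$, and $t_ng\varphi\to0$ for every $g\in G$. Moreover,
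\begin{equation}\label{repeat}
\varphi(z\,g_{m+1}^{\alpha_{m+1}}\cdots g_n^{\alpha_n})=\varphi(z),\qquad z\in E_m,\ n\ge m .
\end{equation}
The support of $\varphi$ is a disjoint union of {\em islands} $N_kg_{k+1}^{\alpha_{k+1}}\cdots g_n^{\alpha_n}$. On such an island $\varphi$ is a right translate of $b_k$, and we call $k$ its {\em level}.

Let $\Omega$ be the orbit closure of $\omega=(\varphi,e)$ in $[0,1]^G\times K$. Since $F_mC_m\subseteq E_m$, (\ref{repeat}) and (G4) show that
$$\omega_\alpha=(\varphi_\alpha,\kappa_\alpha)=\lim_{n\to\infty}c_n(\alpha)\,\omega$$
exists uniformly in $\alpha$. So it depends continuously on $\alpha$, and in particular $g_n\omega\to\omega$. The function $\varphi_\alpha$ has rational values, and its support is the increasing union of the sets $S_nc_n(\alpha)^{-1}$. Call a point $(\psi,\kappa)\in\Omega$ {\em flat} if $\psi$ is constant. Flat points form a closed invariant set.

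\begin{proposition}\label{profile}
\begin{enumerate}
\item[(i)] Every non-flat point of $\Omega$ has the form $g\omega_\alpha$.
\item[(ii)] Every orbit closure in $\Omega$ contains a flat point.
\item[(iii)] Let $(\psi,\kappa)$ and $(\psi',\kappa')$ be non-flat points in different $\Delta$-orbits. Then $\supp\psi\cap\supp\psi'$ is finite. If $\iota$ is injective, then also $\kappa\ne\kappa'$.
\item[(iv)] The map $\alpha\mapsto\kappa_\alpha$ is injective.
\end{enumerate}
\end{proposition}

\pf (i) Let $z_j\omega\to(\psi,\kappa)$. Suppose that for some $z$ and $k$ the point $zz_j$ lies in an island of level $k$ for infinitely many $j$. Along a subsequence we then have $z_j=g\,c_{n_j}(\alpha^j)$ with $g$ fixed. So $z_j\omega\in g\{\omega_\alpha:\alpha\in\{0,1\}^{\bf N}\}$, and this set is compact.

Otherwise, fix $z$ and any $k\ge1$ with $z\in F_k$. For large $j$, neither $z_j$ nor $zz_j$ lies in an island of level less than $k$. At most two islands contain these points, so (\ref{slow}) gives $|\varphi(zz_j)-\varphi(z_j)|\le2/k$. Letting $k\to\infty$, we get $\psi(z)=\psi(e)$. So the limit is flat.

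(ii) By (\ref{repeat}), $\varphi_\alpha=1$ on $F_nh_nc_n(\alpha)^{-1}$ for every $n$. Now use (i).

(iii) After a translation, the two points are $\omega_\alpha$ and $w\omega_\beta$. Choose $m\ge1$ with $w\in F_m$, and for $n\ge m$ put
$$d_n=c_n(\alpha)^{-1}w\,c_n(\beta)\in Q_n,\qquad\mbox{so that}\quad d_{n}=g_n^{-\alpha_n}d_{n-1}g_n^{\beta_n}\ \ (n>m).$$
Let $n>m$. If $\alpha_n\ne\beta_n$, then $d_n\notin\Delta$ by (G3). If $\alpha_n=\beta_n$, then $d_n$ is conjugate to $d_{n-1}$. So once $d_n$ is outside $\Delta$, it stays outside.

If $d_n\in\Delta$ for all $n\ge m$, then $\alpha$ and $\beta$ agree beyond $m$, and
$$w\omega_\beta=c_m(\alpha)\,d_m\,c_m(\alpha)^{-1}\omega_\alpha\in\Delta\omega_\alpha,$$
contrary to the hypothesis. Increasing $m$, we may therefore assume that $d_n\notin\Delta$ for all $n\ge m$.

The intersection of the two supports is the increasing union of the sets
$$S_nc_n(\alpha)^{-1}\cap S_nc_n(\beta)^{-1}w^{-1},$$
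and these are right translates of $S_nd_n\cap S_n$. Let $n>m$. By (H1) for $d_n^{\pm1}$ and by (H2), the set $N_n$ contributes nothing to the last intersection. Hence
$$S_nd_n\cap S_n=\bigcup_{i,j\in\{0,1\}}\left(S_{n-1}g_n^id_n\cap S_{n-1}g_n^j\right).$$
A term can be nonempty only if $g_n^{i-\alpha_n}d_{n-1}g_n^{\beta_n-j}\in E_{n-1}^{-1}E_{n-1}$. By (G2), this forces $(i,j)=(\alpha_n,\beta_n)$. So
$$S_nd_n\cap S_n=(S_{n-1}d_{n-1}\cap S_{n-1})\,g_n^{\beta_n}.$$
The cardinality is thus constant for $n\ge m$, and the supports have finite intersection.

Next, $\kappa_\alpha^{-1}\iota(w)\kappa_\beta=\lim\iota(d_n)$. By (G4), this limit is within
$$2\sum_{n>m}2^{-n-1}\eta_n\le\eta_{m+1}/2$$
of $\iota(d_m)$. If $\iota(d_m)$ is not the identity, then $|\iota(d_m)|\ge\eta_{m+1}$, so the limit is not the identity either. This applies when $\iota$ is injective, because $d_m\notin\Delta$.

(iv) Use the last estimate with $w=e$, taking for $m$ the first index at which $\alpha$ and $\beta$ differ. Then $d_m=g_m^{\pm1}$, which is not in the kernel of $\iota$ by (G4). This completes the proof of Proposition~\ref{profile}.

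\medskip

It remains to turn $\Omega$ into a subshift in which the phase becomes invisible where $\varphi=1$.

\begin{theorem}\label{upper}
Let $G$ be residually finite with $[G:\Delta]=\infty$. There is an aperiodic recurrent point $a\in\{0,1\}^G$ such that $\Sigma(a)$ contains the fixed point $0$ and every scrambled set in $\Sigma(a)$ has at most $|\Delta|+1$ points.
\end{theorem}

\pf Take for $K$ the closure of $G$ in a countable product of finite quotients that separate its points. Then $\iota$ is an inclusion and $K$ is a Cantor set.

Choose a Cantor set $\Lambda\subset(0,2)$ whose only rational point is $1$, and which accumulates at $1$ from both sides. For instance, add to $\{1\}$ a sequence of Cantor sets of irrationals that converge to $1$ from alternate sides. Let $f:K\to\Lambda$ be a homeomorphism. Composing with a translation, we may assume that $k_0=f^{-1}(1)\notin G$.

Say that $y\in\{0,1\}^G$ {\em codes} $(\psi,\kappa)\in\Omega$ if, for every $h\in G$,
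$$
y(h)=1\ \Rightarrow\ f(h\kappa)+\psi(h)\le1,\qquad
y(h)=0\ \Rightarrow\ f(h\kappa)+\psi(h)\ge1 .
$$
This relation is closed and invariant. The equality $f(h\kappa)+\psi(h)=1$ holds for at most one $h$. For a flat point this is because $h\mapsto f(h\kappa)$ is injective. For a non-flat point, $\psi(h)$ is rational, so equality forces $h\kappa=k_0$. Thus two codes of the same point differ in at most one place.

The point $\omega$ has exactly one code, since $k_0\notin G$. We call it $a$. By compactness, every point of $\Sigma(a)$ codes some point of $\Omega$.

\medskip
\noindent{\em Step 1: comparing flat points.}
Put $W_s=\{k\in K:f(k)<1-s\}$. Suppose that one configuration codes both $(s,\kappa)$ and $(s',\kappa')$, where $s,s'$ are constants. We claim that
\begin{enumerate}
\item[(A)] the sets $W_s\kappa^{-1}$ and $W_{s'}\kappa'^{-1}$ differ in at most two points;
\item[(B)] if $s=0$, then $s'=0$ and $\kappa=\kappa'$.
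\end{enumerate}
Consider the continuous functions $f(k\kappa)+s-1$ and $f(k\kappa')+s'-1$ of $k\in K$. The set where they have strictly opposite signs is open and misses $G$, so it is empty. Each function has at most one zero. This proves (A).

Let $s=0$. By (A), $W_0$ and $W_{s'}$ have the same Haar measure. If $s'>0$, then $W_{s'}\subseteq W_0$ and the difference contains the nonempty open set $\{1-s'<f<1\}$, which is impossible. So $s'=0$. Now $k_0$ is the only point all of whose neighbourhoods meet both $W_0$ and its complement in infinite sets. Hence (A) gives $k_0\kappa^{-1}=k_0\kappa'^{-1}$, which proves (B).

\medskip
\noindent{\em Step 2: the point $a$.}
Since $f>0$ and $h_n\varphi=1$ on $F_n$, we have $h_na\to0$. So $0\in\Sigma(a)$.

If $ga=a$, then $a$ codes both $\omega$ and $g\omega$. Apply $t_n$ and pass to a convergent subsequence. We obtain a configuration that codes both $(0,\lambda)$ and $(0,\lambda g)$ for some $\lambda\in K$. By (B), $g=e$. So $a$ is aperiodic.

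Since $g_n\omega\to\omega$ and $\omega$ has only one code, $g_na\to a$. As $g_n\ne e$, the point $a$ is aperiodic recurrent.

\medskip
\noindent{\em Step 3: proximal pairs.}
Let $y,y'\in\Sigma(a)$ be proximal, and let them code $\xi=(\psi,\kappa)$ and $\xi'=(\psi',\kappa')$. The orbit closure of $(y,y',\xi,\xi')$ contains a point whose first two entries are equal. Applying Proposition~\ref{profile}(ii) to the third entry and then to the fourth, we find in this orbit closure a point
\begin{equation}\label{limit}
\bigl(v,\ v,\ (s,\lambda\kappa),\ (s',\lambda\kappa')\bigr)
\end{equation}
with $s,s'$ constant and $\lambda\in K$. Here $v$ codes both flat points.

Suppose that $\xi$ and $\xi'$ are both flat. Then $\psi=s$ and $\psi'=s'$. By (A), the sets $W_s\kappa^{-1}$ and $W_{s'}\kappa'^{-1}$ differ in at most two points. Up to one place each, $y$ and $y'$ are the indicator functions of these sets restricted to $G$. So $y$ and $y'$ are asymptotic.

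Suppose that $\xi$ and $\xi'$ are non-flat and lie in different $\Delta$-orbits. If $s$ and $s'$ were both positive, then $\supp\psi\cap\supp\psi'$ would contain a right translate of every finite set. By Proposition~\ref{profile}(iii), one of them is therefore zero. Then (B) gives $\kappa=\kappa'$, which contradicts the same proposition. So this case does not occur.

\medskip
\noindent{\em Step 4: counting.}
Let $S\subseteq\Sigma(a)$ be scrambled, and assign to each of its members a point of $\Omega$ that it codes. The assignment is injective, because codes of the same point are asymptotic. By Step 3, at most one assigned point is flat, and all the others lie in one $\Delta$-orbit. Hence $|S|\le|\Delta|+1$. This completes the proof of Theorem~\ref{upper}.

\medskip

With an infinite alphabet, we no longer need $\iota$ to be injective.

\begin{theorem}\label{cone}
Assume that $[G:\Delta]=\infty$ and that $G$ has a homomorphism with infinite image into a compact metrizable group. Then over some compact alphabet there is a non-periodic recurrent point $a$ such that $\Sigma(a)$ contains a fixed point and has no uncountable scrambled set.
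\end{theorem}

\pf Let $K$ be the closure of the image. Let $X$ be the cone obtained from $K\times[0,1]$ by collapsing $K\times\{1\}$ to a point. The formula
$$\Phi(\psi,\kappa)(h)=[h\kappa,\psi(h)]$$
defines a continuous equivariant map $\Phi:\Omega\to X^G$. Put $a=\Phi(\omega)$, so that $\Sigma(a)=\Phi(\Omega)$. The points $h_na$ converge to the constant configuration at the vertex. Also $g_na\to a$, while $(g_na)(e)=[\iota(g_n),0]\ne a(e)$. So $a$ is non-periodic recurrent.

Let $\Phi(\xi)$ and $\Phi(\xi')$ be proximal, with $\xi=(\psi,\kappa)$ and $\xi'=(\psi',\kappa')$. As in (\ref{limit}), the orbit closure of $(\xi,\xi')$ contains a pair of flat points $(s,\lambda\kappa)$, $(s',\lambda\kappa')$ with the same image. Thus $s=s'$, and either $s=1$ or $\kappa=\kappa'$.

If $\xi,\xi'$ are flat, it follows that $\Phi(\xi)=\Phi(\xi')$. If they are non-flat and in different $\Delta$-orbits, then $s=0$ by Proposition~\ref{profile}(iii), so $\kappa=\kappa'$. By parts (i) and (iv) of that proposition, only countably many non-flat points have a given $\kappa$. Hence every scrambled set is countable. This completes the proof of Theorem~\ref{cone}.

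\medskip

We now drop the standing assumptions of this section and combine the bounds. If $a$ is aperiodic and $o$ is fixed, the scrambled set $\Delta a\cup\{o\}$ of Proposition~\ref{climb} has $|\Delta|+1$ points. Theorems~\ref{lower} and~\ref{upper} give the rest, once we note that the full binary shift has cardinality $2^{\aleph_0}$ and is generated by an aperiodic recurrent point. So we have our main result.

\begin{theorem}\label{main}
Let $G$ be a countably infinite residually finite group, and consider the subshifts generated by an aperiodic recurrent point.
\begin{enumerate}
\item[(i)] Each of them that contains a fixed point has a scrambled set of cardinality $s(G)$. Some binary one that contains a fixed point has no larger scrambled set.
\item[(ii)] A periodic point forces an infinite scrambled set in all of them if and only if $\Delta$ is infinite. It forces an uncountable one in all of them if and only if $[G:\Delta]<\infty$.
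\end{enumerate}
\end{theorem}

Likewise, Theorems~\ref{lower} and~\ref{cone} show that for a group with an infinite image in some compact metrizable group, the Huang--Ye theorem holds for all compact metric actions exactly when $[G:\Delta]<\infty$.

\section{Examples, Discussions and Open Problems}

\noindent{\bf Example 6.1.} For the discrete Heisenberg group, $\Delta$ is the centre, which is infinite and has infinite index. So $s(G)=\aleph_0$. Over this group the analogue of \cite[Theorem 5.1]{FFDM} is true, while the analogue of Problem 2 of that paper has a negative answer.

\medskip
\noindent{\bf Example 6.2.} Non-abelian free groups and $SL_3(\Z)$ are residually finite with trivial FC-centre, so $s(G)=2$. Each has a transitive action on a Cantor set with a fixed point and no scrambled set of three points.

\medskip
\noindent{\bf Example 6.3.} Residual finiteness cannot be omitted from Theorem~\ref{upper}. Let $G$ be the group of finitely supported even permutations of ${\bf N}$. It is amenable and simple, and $\Delta$ is trivial. By Jordan's theorem on finite linear groups, it has no nontrivial homomorphism into a compact group. We claim that every uncountable subshift $\Sigma$ over a finite alphabet has an uncountable scrambled set.

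A minimal action with an invariant measure and no nontrivial equicontinuous factor is weakly mixing \cite{McM}. A nontrivial weakly mixing action has an uncountable scrambled set \cite[Theorem 1.2]{WZ}. So we may assume that the minimal subsets of $\Sigma$ are fixed points, of which there are finitely many. Then, for a minimal idempotent $u$, the map $x\mapsto ux$ has an uncountable fibre, and its points are pairwise proximal. The action is faithful, so asymptotic configurations differ in finitely many places and each asymptotic class is countable. Choosing one point from each class in the fibre proves the claim.

\medskip

Now we discuss points with arbitrary stabilizers. For two large classes of groups the answer is again complete.

\begin{theorem}\label{linear}
Let $G$ be an infinite finitely generated group that is linear or solvable. Consider the subshifts that are generated by a non-periodic recurrent point and contain a periodic point.
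\begin{enumerate}
\item[(i)] If $G$ is virtually abelian, they all have a Cantor scrambled set.
\item[(ii)] If $G$ is virtually nilpotent but not virtually abelian, they all have an infinite scrambled set, and some binary one has no uncountable scrambled set.
\item[(iii)] If $G$ is not virtually nilpotent, some binary one has no scrambled set of three points.
\end{enumerate}
\end{theorem}

\pf The lower bounds come from Theorem~\ref{lower}. In case (ii), $G$ is residually finite. If $\Delta$ had finite index, it would be finitely generated, and the centralizers of its generators would meet it in an abelian subgroup of finite index. So Theorem~\ref{upper} applies.

For (iii), it suffices to find an infinite residually finite quotient $\bar G$ with trivial FC-centre. Indeed, a subshift over $\bar G$ pulls back to a subshift over $G$ with the same homeomorphisms, and hence with the same chaotic pairs.

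Let $G$ be solvable. It has a quotient $\bar G$ which is not virtually nilpotent although all its proper quotients are, and by a theorem of Groves such a group is virtually metabelian; see \cite[Theorem 1.6 and Section 5]{Bre}. Finitely generated metabelian groups are residually finite \cite{Hall}, so $\bar G$ is too. If $\Delta(\bar G)$ had a nontrivial element, its normal closure $L$ would have a centralizer $C$ of finite index. Then $C$ would be a central extension of a subgroup of $\bar G/L$, and so virtually nilpotent. This is a contradiction.

Let $G$ be linear. Its Zariski closure over an algebraically closed field has a non-nilpotent identity component. Among the quotients of this closure by closed normal subgroups, take one, $H$, of least dimension whose identity component $H^0$ is not nilpotent. The centre of $H^0$ is finite, since otherwise we could divide by it. So the centralizer $C$ of $H^0$ in $H$ is a finite normal subgroup.

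If $x\in H$ centralizes $H^0$ modulo $C$, then $h\mapsto[x,h]$ maps the connected group $H^0$ into $C$. It is therefore constant, and $x\in C$. Thus the identity component of $H/C$ has trivial centralizer.

The image $\bar G$ of $G$ in $H/C$ is Zariski dense and infinite. It is residually finite, as are all finitely generated linear groups by Malcev's theorem. An element of $\Delta(\bar G)$ has a closed centralizer of finite index in $H/C$. So it centralizes the identity component and is trivial. This completes the proof of Theorem~\ref{linear}.

\medskip

We close with two problems about groups that our constructions do not reach.

\medskip
\noindent{\bf Problem 1.} Does the conclusion of Theorem~\ref{cone} hold for every countable group with $[G:\Delta]=\infty$? By Example 6.3, an infinite alphabet would sometimes be necessary.

\medskip
\noindent{\bf Problem 2.} Let $G=\Z\times L$, where $L$ is an infinite finitely generated simple group. Over a finite alphabet, must a subshift generated by a non-periodic recurrent point and containing a fixed point have an uncountable scrambled set?

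\end{document}
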